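# The classification of resolution graphs of $F$-rational surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal resolution graphs of $F$-rational surface singularities over an algebraically closed field of characteristic $p$. For $p\ge5$ they are all the rational graphs, except $E_8$ when $p=5$. For $p=2,3$ they are singled out by a Laufer type algorithm. We also determine the graphs all of whose singularities are $F$-rational. As an application, a rational surface singularity of multiplicity $m$ is $F$-rational if $p>2m$, again except $E_8$ when $p=5$. This bound is sharp for every odd $p$.

These results extend theorems of Hara, Watanabe and Shibata on rational double points and graded rings.

## 1. Introduction

Let $(R,\mathfrak m)$ be a normal surface singularity over an algebraically closed field $k$ of characteristic $p>0$, and let $\Gamma$ be the dual graph of its minimal resolution. Artin [1] showed that the rationality of $R$ can be read from $\Gamma$. The counterpart of rationality in tight closure theory is $F$-rationality. Smith [18] proved that $F$-rational surface singularities are rational. Hara [5] and Mehta and Srinivas [13] proved that a rational singularity of characteristic zero has $F$-rational reductions for large $p$. In a fixed characteristic, however, a rational singularity need not be $F$-rational.

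Hara [4] classified the $F$-regular and $F$-pure surface singularities in terms of their graphs, and Kawakami and Sato [9] treated imperfect residue fields. For $F$-rationality, Hara's work covers the rational double points, and Hara and Watanabe [6] found a criterion for graded rings. Using it, Shibata [17] showed that a *graded* rational singularity of multiplicity $m$ is $F$-rational if $p\ge p(m)$. His argument for general $m$ gives no value for $p(m)$, but he computed $p(3)=7$ and $p(4)=11$. To our knowledge, both the description of the graphs of $F$-rational singularities and the existence of $p(m)$ without a grading have remained open.

We solve both problems. Let $E_v$ be the exceptional curves, $K$ a canonical divisor of the resolution and $Z=\sum Z_vE_v$ the fundamental cycle. For an effective cycle $D$, let $\overline D$ be the least cycle $\ge D$ such that $K-\overline D$ is nef. The classification (Theorems 4.2 and 4.4) reads as follows.

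**Theorem 1.** *A graph is the minimal resolution graph of an $F$-rational singularity over $k$ if and only if it is rational and no cycle $D>0$ satisfies $pD\le\overline D$. For $p\ge5$ the last condition always holds, except for $E_8$ when $p=5$.*

*For every $p$, every rational graph is the graph of an $F$-injective singularity over $k$.*

Unlike $F$-regularity, $F$-rationality is not determined by $\Gamma$ and $p$ (Example 6.3). So one should also ask when the graph forces it. For a cycle $P$ put $P^\#=P+\sum_{p\nmid P_v}E_v$. We call $P>0$ *admissible* if, for every $v$ with $P_v>0$,
$$P\cdot E_v\ge0\quad\text{when }p\nmid P_v,\qquad P^\#\cdot E_v\ge2\quad\text{when }p\mid P_v.\tag{1.1}$$
The answer (Theorems 5.1 and 5.2) is our second result.

**Theorem 2.** *Let $\Gamma$ be rational. Every singularity over $k$ with graph $\Gamma$ is $F$-rational if and only if $\Gamma$ has no admissible cycle. This is the case if $p>Z_v$ for all $v$.*

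For Dynkin diagrams the last condition says that $p$ is a good prime. We then show that $Z_v\le2m$ on every rational graph other than $E_8$. This gives the following application (Theorem 6.2 and Example 6.3).

**Theorem 3.** *A rational surface singularity of multiplicity $m$ is $F$-rational if $p>2m$, unless $p=5$ and its graph is $E_8$. For every odd $p$ there is a rational singularity of multiplicity $(p+1)/2$ which is not $F$-rational.*

Section 2 collects facts on cycles, Frobenius and plumbing. In Section 3 we filter local cohomology by pole orders. Sections 4, 5 and 6 contain the proofs of the three theorems. The plumbing construction is carried out in the Appendix.

## 2. Preliminaries

### 2.1. Setting and notation

A *singularity* is a non-regular complete normal local $k$-algebra $R$ of dimension two with residue field $k$. We write $X$ for its minimal resolution, $E=\sum E_v$, $b_v=-E_v^2$, and $\delta_v$ for the valency of $v$.

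Cycles are integral unless stated otherwise. Inequalities and roundings are taken coefficientwise, and $D>0$ means $D\ge0$, $D\ne0$. The support of $D$ is $|D|$, and $D|_G$ is the part of $D$ on a subgraph $G$. A cycle is *anti-nef* if $D\cdot E_v\le0$ for all $v$. Anti-nef rational cycles are effective. The fundamental cycle $Z$ is the least non-zero anti-nef cycle, and $Z\ge E$.

Put $\chi(D)=-D\cdot(D+K)/2$, so that $\chi(D+D')=\chi(D)+\chi(D')-D\cdot D'$. By [1], the following are equivalent: $R$ is rational; $\chi(Z)=1$; $\chi(D)\ge1$ for all $D>0$. From now on $\Gamma$ is rational. Then $E$ is a tree of smooth rational curves, $K\cdot E_v=b_v-2\ge0$, connected subgraphs are rational, and the multiplicity is
$$m=-Z^2=K\cdot Z+2.$$
By Lipman's vanishing theorem [12, Theorem 12.1], $H^1(X,\mathcal L)=0$ for every nef line bundle $\mathcal L$.

A *root* is a cycle $\rho>0$ with $\chi(\rho)=1$. Examples are $E_v$, $E$ and $Z$. A root satisfies $\rho\cdot E_v\le1$, and in case of equality $\rho+E_v$ is a root.

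### 2.2. Computation sequences

We use Laufer's algorithm [10] and its generalizations due to Némethi [14].

**Lemma 2.1.** *Let $S$ be a non-empty set of vertices. There is an infinite sequence $z_0=0$, $z_{i+1}=z_i+E_{v_i}$, in which every vertex occurs infinitely often, with the following properties. For all $i$, we have $z_i\cdot E_{v_i}\le1$ and $z_i=jZ+r$ with $j\ge0$ and $0\le r<Z$. If $v_i\in S$, then $r\cdot E_w\le0$ for all $w\notin S$.*

*Proof.* Start with a curve in $S$. Keep adding a curve which meets the current cycle positively, choosing it outside $S$ whenever possible. This produces a sequence of roots ending at $Z$. Repeat the sequence periodically. ∎

**Lemma 2.2.** *Fix $v$. For $n\ge0$ there is a least cycle $\ell(n)$ with coefficient $n$ at $v$ and $\ell(n)\cdot E_w\le0$ for all $w\ne v$. It is effective, and $\ell(n+1)\le\ell(n)+\ell(1)$. Moreover $\ell(n)\cdot E_v\le1$, with equality for $0<n<Z_v$.*

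*Proof.* The cycles in question are effective and are stable under taking minima. Lemma 2.1 with $S=\{v\}$ provides one, say $z$, with $z\cdot E_v\le1$. Hence $\ell(n)$ exists and $\ell(n)\cdot E_v\le z\cdot E_v\le1$. If $n>0$ and $\ell(n)\cdot E_v\le0$, then $\ell(n)\ge Z$. Subadditivity follows from minimality. ∎

Call $W\ge0$ *closed* if $K-W$ is nef. The cycles $jZ$, $j\ge0$, are closed. The least closed cycle $\overline D\ge D$ is obtained from $D$ by repeatedly replacing $z$ by $z+E_v$ when $z\cdot E_v>b_v-2$. Define
$$h(D)=\chi(D)+K\cdot D.$$

**Lemma 2.3.**

1. *If $W$ is closed and $W'>W$, then $h(W')>h(W)$.*
2. *If $0\le D\le D'$, then $h(\overline D)\le h(D')$.*
3. *If $\rho$ is a root, so is $\overline\rho$, and $\overline\rho_v=\rho_v$ whenever $b_v\ge3$.*

*Proof.* We have $h(z+\Delta)-h(z)=\chi(\Delta)+(K-z)\cdot\Delta$. This gives (1). It also shows that $h$ does not increase along the algorithm, so $h(\overline D)\le h(\overline{D'})\le h(D')$. For a root $z$, a step of the algorithm requires $z\cdot E_v=1$ and $b_v=2$. This gives (3). ∎

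### 2.3. $F$-rationality

Let $F$ be the Frobenius action on $H=H^2_{\mathfrak m}(R)$. The ring $R$ is *$F$-injective* if $F$ is injective, and *$F$-rational* if all parameter ideals are tightly closed. By [18, §2], the tight closure $0^*_H$ is the largest proper $F$-stable submodule of $H$, and it vanishes exactly when $R$ is $F$-rational. Since the singularity is isolated, the test ideal contains a power of $\mathfrak m$ [7, §6]. Hence $0^*_H$ has finite length.

**Lemma 2.4.** *The following are equivalent:*

1. *$R$ is not $F$-rational;*
2. *$H$ has a non-zero finite dimensional $F$-stable subspace;*
3. *$F$ or $F-1$ is not injective on $H$.*

*Proof.* A subspace as in (2) generates an $F$-stable submodule of finite length, so (1) and (2) are equivalent. An injective $p$-linear endomorphism of a non-zero finite dimensional $k$-space has a non-zero fixed vector, so (2) implies (3). The converse is clear. ∎

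### 2.4. Formal surfaces

A *formal surface with graph $\Gamma$* is a formal scheme which is locally the completion of a smooth surface along a normal crossing curve, and whose reduced curve $E$ has graph $\Gamma$. Let $\Theta$ be its sheaf of vector fields tangent to $E$. First order deformations which preserve the normal crossing divisor are classified by $H^1(\Theta)$. The next lemma is proved in the Appendix.

**Lemma 2.5.**

1. *Every formal surface with graph $\Gamma$ is the completion of the minimal resolution of a singularity.*
2. *For every $N\ge1$ there is a family of formal surfaces with graph $\Gamma$ over a smooth irreducible variety $T$, whose Kodaira–Spencer map $T_tT\to H^1(\Theta|_{NE})$ is surjective at every $t\in T(k)$.*

## 3. Local cohomology and polar parts

Put $\mathcal P_D=\mathcal O_X(D)/\mathcal O_X$ for $D\ge0$, and let $\mathcal P$ be the union of these sheaves. Since $R$ is normal and rational,
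$$H^0(\mathcal P)=0,\qquad H^1(\mathcal P)=H^1(X\setminus E,\mathcal O)=H.$$
Riemann–Roch then gives $\dim H^1(\mathcal P_D)=h(D)$. Let $H_D\subset H$ be the image of $H^1(\mathcal P_D)$.

The next proof adapts the argument by which Némethi and Romano-Velázquez identify rank one full sheaves with minimal anti-nef cycles [15, Theorem 3.1].

**Proposition 3.1.** *We have $H_D=H_{\overline D}$ and $\dim H_D=h(\overline D)$. For $D\le D'$, we have $H_D=H_{D'}$ if and only if $D'\le\overline D$.*

*Proof.* At a step of the algorithm for $\overline D$, the sheaf $\mathcal P_{z+E_v}/\mathcal P_z=\mathcal O_{E_v}(z+E_v)$ has degree at least $-1$. Its $H^1$ vanishes, so $H_z=H_{z+E_v}$.

If $W$ is closed and $\Delta>0$, then $H^0(\mathcal O_\Delta(W+\Delta))$ is dual to $H^1(\mathcal O_\Delta(K-W))$. This vanishes by Lipman's theorem. Hence $H^1(\mathcal P_W)\to H$ is injective. The last assertion follows from Lemma 2.3(1). ∎

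Fix $c\in\{0,1\}$ and put $\wp(f)=f^p-cf$. This additive map multiplies positive pole orders by $p$. So it is injective on $\mathcal P$, and $\wp^{-1}(\mathcal P_P)=\mathcal P_D$ for $D=\lfloor P/p\rfloor$. Thus
$$\mathcal Q_P=\mathcal P_P/\wp(\mathcal P_D)$$
is a subsheaf of the Zariski sheaf of abelian groups $\mathcal Q=\mathcal P/\wp(\mathcal P)$. We have
$$H^0(\mathcal Q)=\ker(F-c\colon H\to H),\qquad H^0(\mathcal Q_P)=\ker\big(\wp\colon H^1(\mathcal P_D)\to H^1(\mathcal P_P)\big).\tag{3.1}$$
For $c=1$ this is the filtration by Swan conductors, cf. [8]. For $c=0$, the description by exact forms given below goes back to Tango [19], and to [6] for $\mathbb Q$-divisors on curves.

For $v\in|P|$ put $\mathcal G_v=\mathcal Q_P/\mathcal Q_{P-E_v}$.

**Lemma 3.2.** *If $p\nmid P_v$, then $\mathcal G_v=\mathcal O_{E_v}(P)$. If $p\mid P_v$, then $\mathcal G_v$ is the quotient of $\mathcal O_{E_v}(P)$ by the $p$-th powers of sections of $\mathcal O_{E_v}(D)$, and there is an exact sequence*
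$$0\to\mathcal G_v\xrightarrow{\ d\ }\omega_{E_v}(P^\#)\xrightarrow{\ C\ }\omega_{E_v}(\lceil P/p\rceil).$$

*Proof.* In the first case $\wp(\mathcal P_D)\subset\mathcal P_{P-E_v}$. In the second case $D\le P-E_v$, so the term $cf$ disappears in the quotient.

For a local equation $x$ of $E_v$, set $d(x^{-P_v}u)=x^{-P_v}du$ and $C(x^{-P_v}\alpha)=x^{-P_v/p}C(\alpha)$. On the right, $C$ is the Cartier operator, whose kernel consists of the exact forms. These maps do not depend on $x$.

At a point of $E_v$, let $n\ge0$ be the pole order allowed by the other components of $P$, and let $n^\#$ be the order allowed by $P^\#$. A function with pole order at most $n$ has a differential with pole order at most $n^\#$. Conversely, an exact form has a primitive which is regular or has pole order prime to $p$. If the form has pole order at most $n^\#$, this primitive has pole order at most $n$. Finally $n^\#\le p\lceil n/p\rceil$, so $C$ has the stated target. ∎

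**Proposition 3.3.** *Let $0\ne q\in H^0(\mathcal Q)$, and let $P$ be a minimal cycle with $q\in H^0(\mathcal Q_P)$. Then the image $q_v\in H^0(\mathcal G_v)$ is non-zero for all $v\in|P|$, and $P$ is admissible. There are only finitely many admissible cycles.*

*Proof.* Minimality gives $q_v\ne0$. By Lemma 3.2, $q_v$ is a section of a line bundle on $\mathbb P^1$ of degree $P\cdot E_v$, respectively $P^\#\cdot E_v-2$. This gives (1.1). An admissible cycle satisfies $P\cdot E_v\ge-\delta_v$ for all $v$. So it lies below the rational cycle $Y$ defined by $Y\cdot E_v=-\delta_v$. ∎

## 4. The graphs of $F$-rational singularities

Call $\Gamma$ *$p$-obstructed* if $pD\le\overline D$ for some $D>0$.

### 4.1. The general singularity with a given graph

Choose $N$ such that $P\le NE$ for all admissible $P$. Let $R_t$, $t\in T(k)$, be the singularities given by Lemma 2.5.

**Proposition 4.1.** *For general $t$ the ring $R_t$ is $F$-injective. If $\Gamma$ is not $p$-obstructed, it is $F$-rational.*

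*Proof.* Fix $c$ and an admissible cycle $P$, and put $D=\lfloor P/p\rfloor$. The relative sheaves $\mathcal P_D$ and $\mathcal P_P$ are flat over $T$ and have no sections on the fibres. So their first cohomology groups form vector bundles $\mathbb V_D$ and $\mathbb V_P$ over $T$, of ranks $h(D)$ and $h(P)$, compatibly with base change. The map $\wp$ defines a homomorphism of $T$-group schemes $\mathbb V_D\to\mathbb V_P$. Let $I$ be its kernel. Let $I^\circ\subset I$ be the open set where the local dimension is at most $\dim T+h(D)-h(P)$.

*Claim.* If $q\in I_t(k)=H^0(\mathcal Q_P)$ has $q_v\ne0$ for all $v\in|P|$, then $(t,q)\in I^\circ$.

It suffices to prove that the derivative $T_{(t,q)}\mathbb V_D\to H^1(\mathcal P_P)$ of the equation $\wp=0$ is surjective. Choose a smooth point of $E$ on each component. Let $U_0$ be the complement of these points and $U_1$ a small affine neighbourhood of them. Both are affine, so $q$ lifts to sections $g_i$ of $\mathcal O(P)$ over $U_i$. On $U_{01}=U_0\cap U_1$ we have
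$$g_0-g_1\equiv\wp(f)\pmod{\mathcal O},$$
where the cocycle $f$ represents the class in $H^1(\mathcal P_D)$ corresponding to $q$.

Near a general point of $E_v\subset|P|$, take coordinates $x,y$ with $E_v=\{x=0\}$. Since $q_v\ne0$, the sheaf $\mathcal O(P)$ is generated there by $x\partial_xg_1$ if $p\nmid P_v$, and by $\partial_yg_1$ if $p\mid P_v$. After shrinking $U_1$, every class $\xi\in H^1(\mathcal P_P)$ is therefore of the form $[\theta(g_1)]$ with $\theta\in\Theta(U_{01})$.

Adding a section of $\Theta(-NE)$ to $\theta$ does not change this class. So we may assume that $\theta$ represents the Kodaira–Spencer class of a tangent vector $\tau\in T_tT$. The deformation along $\tau$ is then obtained by gluing the trivial deformations over $U_0$ and $U_1$ by $1+\varepsilon\theta$.

Read in the trivialization over $U_0$, the cocycle $f$ defines a tangent vector of $\mathbb V_D$ above $\tau$. In this trivialization $g_0-g_1-\varepsilon\theta(g_1)$ is a coboundary. Hence $[\wp(f)]=\varepsilon\xi$, and the claim follows.

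Now suppose that $F-c$ has a non-zero kernel for a dense set of $t$. By Proposition 3.3 and the claim, there is an admissible $P$ such that $I_t^\circ$ contains some $q\ne0$ for a dense set of $t$. Among these we can choose $t$ with $\dim I_t^\circ\le h(D)-h(P)$. Since $I_t$ is a group scheme, $\dim I_t$ satisfies the same bound. Therefore
$$\wp\colon H^1(\mathcal P_D)\to H^1(\mathcal P_P)$$
is surjective, and so $\wp(H_D)=H_P$.

In particular $\dim H_P\le\dim H_D$. Since $H_D\subset H_{pD}\subset H_P$, the three spaces coincide. Thus $\wp$ is a surjective endomorphism of the algebraic group $H_D$, and its kernel is finite. This kernel contains $q\ne0$. For $c=0$ it would be a $k$-subspace, so $c=1$. Moreover $D\ne0$, and $pD\le\overline D$ by Proposition 3.1. Both assertions now follow, the second by Lemma 2.4. ∎

**Theorem 4.2.** *Every rational graph is the graph of an $F$-injective singularity over $k$. The graphs of $F$-rational singularities over $k$ are exactly the rational graphs which are not $p$-obstructed.*

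*Proof.* Existence is Proposition 4.1. An $F$-rational singularity is rational by [18]. If $D>0$ and $pD\le\overline D$, then $H_D\ne0$ and $F(H_D)\subset H_{pD}=H_D$. By Lemma 2.4, no singularity with this graph is $F$-rational. ∎

The condition can be tested as follows.

**Lemma 4.3.** *If $D>0$ and $pD\le\overline D$, then $\overline D\le Z$. The graph is $p$-obstructed if and only if the non-increasing sequence*
$$W_0=Z,\qquad W_{i+1}=\overline{\lfloor W_i/p\rfloor}$$
*does not reach $0$.*

*Proof.* Let $j\ge1$ be minimal with $D\le jZ$. Then $pD\le\overline D\le jZ$, so $j\le\lceil j/p\rceil$ and $j=1$. By induction, $\overline D\le W_i$ for all $i$. Conversely, if the sequence stabilizes at $W\ne0$, take $D=\lfloor W/p\rfloor$. ∎

### 4.2. The case $p\ge5$

**Theorem 4.4.** *Let $p\ge5$. A rational graph is $p$-obstructed if and only if it is $E_8$ and $p=5$.*

*Proof.* On a Dynkin diagram, $\overline D=Z$ for $0<D\le Z$. So the diagram is $p$-obstructed exactly when some $Z_v\ge p$. For $p\ge5$ this leaves only $E_8$ with $p=5$. The graph $E_8$ is not a proper subgraph of a rational graph, since its highest root would meet an adjacent curve at least twice.

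Suppose that $0<pD\le W=\overline D$. The algorithm for $\overline D$ runs independently on the connected components of $|W|$. Passing to one of them, we may assume that $W\ge E$. It suffices to show that $\Gamma$ is then a Dynkin diagram. Call a vertex $u$ *heavy* if $b_u\ge3$.

*Step 1. There is a closed root $\rho\ge W$ with $\rho_u=1$ at all heavy vertices.*

For a root $\rho$ put $\rho'=\lceil\rho/p\rceil$. On any resolution with graph $\Gamma$, Frobenius embeds $\mathcal O_{\rho'}$ in $\mathcal O_\rho$. Neither sheaf has $H^1$, so $\chi(\rho')\le\chi(\rho)$, and $\rho'$ is a root. If $\rho\ge W$, then $\rho'\ge D$. By Lemma 2.3(3), $\overline{\rho'}$ is a closed root $\ge W$ with coefficient $\lceil\rho_u/p\rceil$ at each heavy $u$. Start with $Z\ge W$ and iterate.

*Step 2. A restriction formula.*

Let $\sigma\ge E$ be a root. Let $G$ be a connected subgraph such that $\sigma_u=1$ for each edge $wu$ with $w\in G$, $u\notin G$. We claim that
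$$\chi(\sigma|_G)=1+\sum_{wu}(\sigma_w-1),\tag{4.1}$$
the sum being over these edges. Let $\Gamma_u$ be the component of $\Gamma\setminus G$ containing $u$. Then
$$1=\chi(\sigma)=\chi\Big(\sigma|_G+\sum E_u\Big)+\sum\big(\chi(\sigma|_{\Gamma_u})-1\big).$$
Each value of $\chi$ here is at least $1$. So the first term on the right equals $1$, which is (4.1).

*Step 3. Counting.*

Fix $\rho$ as in Step 1. A *block* is a connected component of $\{v:\rho_v\ge2\}$ on which some coefficient of $\rho$ is at least $p$. Blocks consist of $(-2)$-curves, and $D\le\sum_G\rho'|_G$, where $G$ runs over the blocks. Lemma 2.3(2) gives
$$1+\sum_u(b_u-2)\le h(W)\le\sum_G\chi(\rho'|_G).\tag{4.2}$$

Give each edge $wu$ from a block to a heavy vertex $u$ a weight: $1/2$ if $\rho_w=2$, and $\rho'_w$ if $\rho_w\ge3$. Since $p\ge5$, the weight is at most $\max(1,\rho_w-3)$ and at most $\rho_w-3/2$. The inequality $\rho\cdot E_u\le1$ says that the coefficients of $\rho$ at the neighbours of $u$ sum to at most $b_u+1$. So the total weight at $u$ is at most $b_u-2$. Here we use the first bound if there is one weighted edge at $u$, and the second if there are several.

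By (4.2), for some block $G$ the number $\chi(\rho'|_G)$ exceeds the total weight of the edges leaving $G$. If an edge $wu$ leaves $G$ for a $(-2)$-vertex $u$, then $\rho_u=1$ and $\rho\cdot E_u\le0$. So $u$ is an end of $\Gamma$ and $\rho_w=2$, and the edge contributes nothing to (4.1) for $\rho'$. On an edge to a heavy vertex, the weight exceeds $\rho'_w-1$ by $1/2$ if $\rho_w=2$, and by $1$ otherwise. Hence $G$ has either no edge to a heavy vertex, or exactly one such edge $wu$, with $\rho_w=2$.

*Step 4. Conclusion.*

Let $G'$ be $G$ together with the adjacent $(-2)$-ends. It is a Dynkin diagram. In the first case $G'=\Gamma$ and we are done.

In the second case $\sigma=\rho|_{G'}$ is anti-nef on $G'$, with $\sigma\cdot E_w\le-1$ and $\sigma_w=2$. By (4.1), $\chi(\sigma)=2$, that is, $\sigma^2=-4$. It follows that $\sum_{v\in G'}(-\sigma\cdot E_v)\ge2$. Let $Z'$ be the highest root of $G'$. The Cauchy–Schwarz inequality gives $(\sigma\cdot Z')^2\le8$, so $\sigma\cdot Z'=-2$. Thus $\sigma$ is a sum of two minuscule fundamental weights. Also $(\sigma-Z')^2=-2$, so $\sigma\le2Z'$.

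In types $A$ and $D$ the coefficients of $\sigma$ are therefore at most $4$. The same holds in type $E_6$, whose minuscule weights have coefficients at most $2$. In type $E_7$, twice the minuscule weight has square $-6$. Type $E_8$ has no minuscule weight. Since $\sigma$ has a coefficient at least $p\ge5$, the second case is impossible. ∎

**Example 4.5.** The graph $D_4$ is $2$-obstructed and $E_6$ is $3$-obstructed. Not all obstructions come from Dynkin subgraphs. Take the chain $(-2,-3,-2)$ and attach two $(-2)$-curves to each of its ends. This graph is rational, and its Dynkin subgraphs are of type $A$. The sum $D$ of the two curves of valency three satisfies $2D\le\overline D$. So the graph carries no $F$-rational singularity in characteristic $2$.

## 5. Graphs which force $F$-rationality

**Theorem 5.1.** *For a rational graph $\Gamma$ the following are equivalent:*

1. *every singularity over $k$ with graph $\Gamma$ is $F$-rational;*
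2. *every singularity over $k$ with graph $\Gamma$ is $F$-injective;*
3. *$\Gamma$ has no admissible cycle.*

*Proof.* Lemma 2.4 and Proposition 3.3 give (3)⇒(1)⇒(2). Suppose that admissible cycles exist, and let $P$ be a minimal one. We take $c=0$ and construct a formal surface with $H^0(\mathcal Q)\ne0$.

*Step 1. If $v\in|P|$ and $p\mid P_v$, then $\lceil P/p\rceil\cdot E_v\le1$.*

Let $z=\ell(P_v/p)$ be the cycle of Lemma 2.2 for $v$, and put $P'=\max(P-pz,0)$. The operation $\#$ preserves inequalities and commutes with adding cycles divisible by $p$. Hence $P'\ge P-pz$ and $P'^\#\ge P^\#-pz$, with equality of coefficients on $|P'|$.

If $u\in|P'|$, then $u\in|P|$, $u\ne v$ and $P'_u\equiv P_u\pmod p$. Since $z\cdot E_u\le0$, the cycle $P'$ satisfies (1.1) at $u$. As $P'<P$, minimality gives $P'=0$. So $\lceil P/p\rceil\le z$, with equality at $v$, and $\lceil P/p\rceil\cdot E_v\le z\cdot E_v\le1$.

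*Step 2. Leading terms.*

Take any formal surface $\mathfrak X$ with graph $\Gamma$. By Step 1, the last sheaf in Lemma 3.2 has negative degree. So for every $v\in|P|$, the group $H^0(\mathcal G_v)$ is the full space of sections of $\mathcal O_{E_v}(P)$ or of $\omega_{E_v}(P^\#)$. This line bundle has non-negative degree. Choose a section $q_v\ne0$ which vanishes at no singular point of $E$.

Let $o=E_v\cap E_w$ with $v,w\in|P|$, and let $x,y$ be local equations of the two curves. Then $q_v$ is represented by $x^{-P_v}y^{-P_w}u_v$ with $u_v\in\mathcal O_{E_v,o}$, and similarly for $q_w$. If $p$ divides both $P_v$ and $P_w$, we may add any constant to $u_v$. Otherwise $u_v(o)$ and $u_w(o)$ are non-zero. Since $\Gamma$ is a tree, we can rescale the $q_v$ so that $u_v(o)=u_w(o)$ at all such points. Consequently, near every point of $E$ there is a section of $\mathcal O(P)$ inducing all the $q_v$.

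*Step 3. Regluing.*

Choose such a section $g$ over a dense open subset $U$ of the smooth locus of $E$. For each $o\in E\setminus U$, choose such a section $g_o$ over a neighbourhood $U_o$ with $U_o\setminus\{o\}\subset U$. We are free to shrink $U_o$.

Consider a component of $U_o\setminus\{o\}$ lying in $E_v\subset|P|$. We may assume that its ring is $A[[x]]$, with $A$ étale over $k[y]$, and that
$$g=g_o+f^p+e,\qquad f\in\mathcal O(\lfloor P/p\rfloor),\quad e\in\mathcal O(P-E_v).$$
Write $g_o=x^{-P_v}u$. We may also assume that $u$ is a unit if $p\nmid P_v$, and that $\partial_yu$ is a unit if $p\mid P_v$.

For $\xi\in x^iA[[x]]$ with $i\ge1$, consider the automorphism $x\mapsto x(1+\xi)$ in the first case and $y\mapsto y+\xi$ in the second. Modulo $x^{i+1-P_v}$, it changes $g_o$ by $x^{-P_v}\xi$ times the unit $-P_vu$, respectively $\partial_yu$. Successive approximation gives an automorphism taking $g_o$ to $g_o+e$. It is the identity on the curve and on its normal bundle.

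Attach each $\mathfrak X|_{U_o}$ to $\mathfrak X|_U$ by these automorphisms, and by the identity outside $|P|$. The new formal surface again has graph $\Gamma$. On it, the polar parts of $g$ and the $g_o$ agree up to $p$-th powers, so they define a non-zero section of $\mathcal Q$. By Lemma 2.5(1) and (3.1), we obtain a singularity which is not $F$-injective. ∎

**Theorem 5.2.** *Suppose that $\Gamma$ has an admissible cycle. Then there is a vertex $v$ with $\delta_v\ge3$ and $Z_v\ge p$, such that $p$ divides the determinant of a connected component of $\Gamma\setminus\{v\}$. In particular, a rational singularity with $p>\max_vZ_v$ is $F$-rational.*

For graded rings the assertion on determinants is [17, Theorem 1.2], which answered a question of Watanabe.

*Proof.* Let $P$ be admissible and put $S=\{v:P\cdot E_v<0\}$. This set is non-empty since $P^2<0$. By (1.1), every $v\in S$ has $P_v>0$, $p\mid P_v$ and $\delta_v\ge3$.

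In the sequence of Lemma 2.1, let $z=jZ+r$ be the last term with $z_v\le P_v$ for some $v\in S$. The next step adds $E_v$. So $\Delta=z-P$ has $\Delta_v=0$ and $\Delta_u>0$ for $u\in S\setminus\{v\}$. Moreover $z\cdot E_v\le1$, and for $w\notin S$,
$$\Delta\cdot E_w=jZ\cdot E_w+r\cdot E_w-P\cdot E_w\tag{5.1}$$
is a sum of three non-positive terms. Hence, for each component $B$ of $\Gamma\setminus S$, the cycle $\Delta|_B$ is anti-nef on $B$. It is either zero or has all coefficients positive.

Since $z\cdot E_v<P^\#\cdot E_v$ and $z_v=P^\#_v$, some neighbour $w$ of $v$ has $z_w<P^\#_w$. Then $\Delta_w=0$ and $p\nmid P_w$. So $w$ lies in a component $B$ with $\Delta|_B=0$.

For vertices of $B$ the left side of (5.1) is now non-negative. So all its terms vanish. Thus $v$ is the only vertex adjacent to $B$, and $P$ and $jZ$ are orthogonal to $B$. Modulo $p$, the cycle $P|_B$ is a non-zero vector in the kernel of the intersection matrix of $B$. Hence $p$ divides the determinant.

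If $j=0$, then $Z_v\ge r_v=P_v\ge p$. If $j>0$, then $Z_vP-P_vZ$ is orthogonal to $B$ and vanishes at $v$, so it vanishes on $B$. Then $Z_vP_w=P_vZ_w$, and $p\mid Z_v$. ∎

## 6. $F$-rationality and the multiplicity

**Proposition 6.1.** *On a rational graph other than $E_8$, every coefficient of $Z$ is at most $2m$.*

*Proof.* For $m=2$ this follows from the list of highest roots. Suppose that $m\ge3$ and $N=\max_vZ_v>2m$. Then $N\ge7$.

If $Z_v=N$, the two formulas for $m$ give $Z\cdot E_v=0$ and $b_v=2$. So $\delta_v\ge2$, and if $\delta_v=2$, both neighbours also have coefficient $N$. Hence we can choose $v$ with $Z_v=N$ and $\delta_v\ge3$. As $E\cdot E_v\le1$, we have $\delta_v=3$.

Let $B_1,B_2,B_3$ be the components of $\Gamma\setminus\{v\}$, and let $w_j\in B_j$ be adjacent to $v$. Call $B_j$ an *arm* if all its vertices have valency at most two in $\Gamma$. For an arm, let $d_j\ge2$ be the absolute value of its determinant. Otherwise put $d_j=\infty$. We order the branches so that $d_1\le d_2\le d_3$.

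*Step 1. A lower bound for $m$.*

Let $Y$ be the rational cycle with $Y_v=N$ which is orthogonal to all $E_u$, $u\ne v$. Then $0\le Y\le Z$. Summing the equations $Y\cdot E_u=0$ over $B_j$ gives the equality in
$$K\cdot Z|_{B_j}+Z_{w_j}-N\ \ge\ K\cdot Y|_{B_j}+Y_{w_j}-N\ =\ \sum_{u\in B_j}(\delta_u-2)Y_u.$$
For an arm the last sum is $-N/d_j$. Otherwise it is non-negative. Indeed, every end in $B_j$ then terminates a chain attached to a vertex $u\in B_j$ with $\delta_u\ge3$, and has coefficient at most $Y_u/2$. There are at most $\delta_u-1\le2(\delta_u-2)$ such chains at $u$.

The left side is an integer. Summing over $j$ gives $m-2-N\ge-\sum_j\lfloor N/d_j\rfloor$. Hence
$$\sum_j\lfloor N/d_j\rfloor\ge(N+5)/2.\tag{6.1}$$

*Step 2. A partition.*

Put $g_j(n)=n-\ell(n)_{w_j}$. By Lemma 2.2, $\sum_jg_j(n)=n-1$ for $0<n<N$. Since each $g_j(1)\le0$, all $g_j(1)$ vanish. By subadditivity each $g_j$ is non-decreasing. Therefore every integer in $[2,N-1]$ lies in exactly one of the sets
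$$J_j=\{n\ge2:g_j(n)>g_j(n-1)\}.$$

On an arm with self-intersections $-b_1,\dots,-b_s$, let $1/\beta_i=[b_i,\dots,b_s]$ be the Hirzebruch–Jung continued fractions. The coefficients of $\ell(n)$ are given by the classical recursion $n_0=n$, $n_i=\lceil\beta_in_{i-1}\rceil$. Indeed, anti-nefness forces $n_i\ge\beta_in_{i-1}$, and the recursion is anti-nef because $b_in_i-n_{i-1}$ is an integer $\ge\beta_{i+1}n_i$, where $\beta_{s+1}=0$.

So for an arm $g_j(n)=\lfloor n\gamma_j\rfloor$, where $0<\gamma_j<1$ has denominator $d_j$. The set $J_j$ contains $d_j$ and is stable under adding $d_j$. If $r\in J_j$, then $\gamma_j\ge1/r$, so $J_j$ meets any $r$ consecutive integers $\ge2$. For two distinct arms we obtain
$$\operatorname{lcm}(d_i,d_j)\ge N.\tag{6.2}$$

*Step 3. The contradiction.*

By (6.1), $\lfloor N/d_2\rfloor+\lfloor N/d_3\rfloor\ge3$, so $d_2\le N/2$. By (6.2), $d_1<d_2<d_3$ and $N\le d_1d_2$.

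Suppose that $d_1=2$. Then $N=2d_2$, the number $d_2\ge5$ is odd, and $B_3$ is an arm. The set $J_1$ consists of the even numbers. Since $3+d_2<N$ is even, $3\notin J_2$. Hence $3\in J_3$. But $J_3$ misses $d_2-1,d_2,d_2+1$, a contradiction.

Suppose that $d_1\ge3$. By (6.1),
$$\frac1{d_1}+\frac1{d_2}+\frac1{d_3}\ge\frac12+\frac5{2d_1d_2}.$$
Together with (6.2) and $N\ge7$, this leaves the triples $(3,4,5)$, $(3,4,7)$, $(3,4,8)$ and $(3,5,7)$. Testing (6.1) for $7\le N\le d_1d_2$ leaves $(3,4,5)$ with $N=12$, and $(3,5,7)$ with $N=15$.

In both cases $5\notin J_1$, so $2\notin J_1$. In the first case $J_2$ misses $5,6$ and $J_3$ misses $3,4$. In the second case $J_2$ misses $6,7$ and $J_3$ misses $5,6$. So $2$ lies in none of the $J_j$, a contradiction. ∎

The largest coefficient for $E_8$ is $6$. Theorem 5.2 and Proposition 6.1 therefore give the following.

**Theorem 6.2.** *A rational singularity of multiplicity $m$ is $F$-rational if $p>2m$, unless $p=5$ and $\Gamma=E_8$.*

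**Example 6.3.** Let $p=2n-1$ be odd. Take a central $(-2)$-curve $E_v$ with three arms: a chain of $p-1$ curves of square $-2$, a single $(-2)$-curve $E_u$, and the chain $(-2,-n)$. The cycle
$$Z=(p;\ \ p-1,\dots,1;\ \ n;\ \ n,1)$$
has $Z\cdot E_u=-1$ and is orthogonal to the other curves. So the graph is negative definite.

An anti-nef cycle cannot have central coefficient $i$ with $0<i<p$. Indeed, the adjacent coefficients would be at least $i$, $\lceil i/2\rceil$ and $\lfloor i/2\rfloor+1$, whose sum exceeds $2i$. It follows that $Z$ is the fundamental cycle. Since $Z^2=-n$ and $K\cdot Z=n-2$, the graph is rational of multiplicity $n=(p+1)/2$.

The cycle $P=Z-E_u$ is admissible. By Theorem 5.1 the graph carries a singularity which is not $F$-rational, so Theorem 6.2 is sharp. For graded rings this failure also follows from [6], and to our knowledge the graded example is due to Shibata [17].

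For $p\ge5$, Theorems 4.2 and 4.4 show that the same graph also carries $F$-rational singularities.

## Appendix. Proof of Lemma 2.5

*Part (1).* Choose $A>0$ with $A\cdot E_v<0$ for all $v$. For all large $n$, the sheaf $\mathcal O_A(-nA)$ is globally generated and has no $H^1$. So its sections lift to the formal surface. Two general sections $x,y$ generate the ideal of definition $\mathcal O(-nA)$. They define a proper adic morphism to $\operatorname{Spf}k[[x,y]]$, and $\mathcal O(-nA)$ is ample on the closed fibre.

By Grothendieck's algebraization theorem [3, Théorème 5.4.5], a proper formal scheme with such a line bundle is the completion of a projective $k[[x,y]]$-scheme $X$. Here $X$ is regular, connected and two-dimensional. By ampleness, $(x:y)$ defines a finite map from $X$ to the blow-up of the origin. Hence $R=H^0(\mathcal O_X)$ is a complete normal local domain of dimension two, and $X\to\operatorname{Spec}R$ contracts exactly $E$. This resolution is minimal since all $b_v\ge2$.

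*Part (2).* We add parameters to the plumbing construction of Laufer [11]; see [16] for positive characteristic.

For each ordered pair $(v,w)$ of adjacent vertices, take parameters $a_{vw}\in k$ and $\lambda_{vw}\in k^*$. Take also two linear combinations $\phi_{vw},\psi_{vw}$ of the monomials $x^iy^j$ with $1\le i<N$ and $|j|\le M$. The integer $M$ is chosen below. For fixed $v$ we require the $a_{vw}$ to be distinct. Let $T$ be the space of all these parameters.

To a vertex $v$ attach the total space of $\mathcal O(-b_v)$ over $\mathbb P^1\setminus\{a_{vw}\}_w$, completed along the zero section. Over $\mathbb A^1$ let $z$ be the base coordinate and $s$ the fibre coordinate. To an edge $vw$ attach the completion of $\mathbb A^2$ along $xy=0$. From the branch $x=0$ delete the points $y=a_{vw'}-a_{vw}$, $w'\ne w$. Glue the punctured branch to the chart of $v$ by
$$z=a_{vw}+y+\phi_{vw}(x,y),\qquad s=x\big(\lambda_{vw}+\psi_{vw}(x,y)\big).$$
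Glue the other branch to the chart of $w$ symmetrically. This gives a family of formal surfaces with graph $\Gamma$ over $T$.

A vector field on a punctured branch defines a class in $H^1(\Theta)$. Differentiating the gluing shows that the image of the Kodaira–Spencer map contains the classes of
$$\partial_z,\qquad x\partial_s,\qquad x^iy^j\partial_z,\qquad x^{i+1}y^j\partial_s\qquad(1\le i<N,\ |j|\le M)$$
on every branch. Modulo $x\Theta$ we have $\partial_z\equiv\partial_y$ and $\lambda_{vw}x\partial_s\equiv x\partial_x$.

It suffices to show that, for each $0\le i<N$, the fields of order $i$ span $H^1(\mathcal F)$, where $\mathcal F=\Theta(-iE)|_E$. For this we embed $\mathcal F$ in a sheaf $\mathcal F'$ with $H^1(\mathcal F')=0$, such that $\mathcal F'/\mathcal F$ is supported at the singular points of $E$ and is spanned by these fields.

For $i\ge1$ take $\mathcal F'=\bigoplus_v\mathcal F|_{E_v}\big(M'\sum_wa_{vw}\big)$. The bundle $\Theta|_{E_v}$ is an extension of $\mathcal O(2-\delta_v)$ by $\mathcal O$. So $M'$, and then $M$, can be chosen in terms of $\Gamma$ and $N$ alone.

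For $i=0$ take $\mathcal F'=\bigoplus_v\mathcal A_v$. Here $\mathcal A_v$ is the restriction to the zero section of the sheaf of vector fields on $\mathcal O_{\mathbb P^1}(-b_v)$ tangent to that section. It is an extension of $\mathcal O(2)$ by $\mathcal O$, so $H^1(\mathcal A_v)=0$. At a singular point of $E$, the quotient $\mathcal F'/\mathcal F$ has dimension four. A basis is given by $\partial_y,x\partial_x$ on the branch $x=0$ and $\partial_x,y\partial_y$ on the branch $y=0$. Up to non-zero scalars, these are the listed fields of order zero. ∎
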